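# Directed Steiner Network in time n^{O(q+g)}, and a linear exponent for every excluded minor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that an inclusion-minimal solution of Directed Steiner Network with $q$ terminals has cutwidth at most $13q+5g$ if it has Euler genus $g$, and treewidth at most $252q+c_h$ if it excludes $K_h$ as a minor. The first bound is optimal up to a constant factor for $g\le q^2$. It lowers the exponent of $n$ in the best known algorithm from $2^{O(g)}q$ to $O(q+g)$. The second bound answers a question of Eiben, Knop, Panolan and Suchý, with a coefficient of $q$ that does not depend on the excluded minor. We also obtain reachability-preserving minors of the optimal size $O(q^2)$ for planar digraphs.

## 1. Introduction

An instance of Directed Steiner Network (DSN) consists of an $n$-vertex digraph with positive arc weights, a set $T$ of $q$ terminals, and a set of demands $(s,t)\in T^2$. The task is to find a cheapest subgraph containing a directed $s$–$t$ path for every demand. Genus, minors, treewidth and cutwidth refer to the underlying undirected graph, and genus means Euler genus.

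### Previous results

Feldman and Ruhl [6] solve DSN with $d$ demands in time $n^{O(d)}$, which is $n^{O(q^2)}$. Eiben, Knop, Panolan and Suchý [4] proved that optimal solutions of genus $g$ have treewidth $2^{O(g)}q$. This gives running time $f(q,g)\,n^{2^{O(g)}q}$; the factor in their preprint is $20^{16g+12}g$. For graphs excluding a fixed minor, they outline an algorithm with exponent $O(q^{3/2})$ and ask whether $O(q)$ is possible. Later work [7, 8] quotes their bounded-genus or planar result, and I know of no improvement of either exponent.

The known lower bounds on these exponents [2, 4] assume the Exponential Time Hypothesis. All results here are unconditional, and the optimality claims concern width and size.

### New results

A *network* is a digraph $H$ with a set $T$ of $q\ge1$ terminals. An arc $e$ is *essential*, with *witness* $(s,t)\in T^2$, if $s$ reaches $t$ in $H$ but not in $H-e$. A network is *minimal* if all its arcs are essential. Every optimal DSN solution is a minimal network.

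**Theorem 1.** A minimal network of genus at most $g$ has cutwidth, and hence treewidth, at most $13q+5g$.

**Theorem 2.** For every $h$ there is a constant $c_h$ such that every minimal network with no $K_h$ minor has treewidth at most $252q+c_h$.

The constant $c_h$ is polynomial in the constants of the local structure theorem for excluded minors, for which polynomial bounds are known [10].

Feldmann and Marx [7] solve DSN in time $2^{O(qw\log w)}n^{O(w)}$ when an optimal solution has treewidth at most $w$, where $w\ge2$. This gives the algorithmic form of the two theorems.

**Corollary 3.** DSN can be solved in time $2^{O(qw\log w)}\,n^{O(w)}$, where $w=q+g$ on graphs of genus $g$, and $w=q+c_h$ on $K_h$-minor-free graphs. The hidden constants are absolute.

Section 5 shows that Theorem 1 is tight. It also improves the $O(q^2\log q)$ bound of Goranci, Henzinger and Peng [9] for planar reachability-preserving minors to $O(q^2)$.

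Theorem 1 comes from a potential that compares the sets of terminals reaching neighbouring arcs of a directed cut. As the cut sweeps through the network, Euler's formula bounds the total growth of this potential. For Theorem 2, we first find a balanced separator made of boundedly many directed paths and $O(q)$ further vertices. We then show that the early parts of these paths can be separated from their late parts by $O(q)$ vertices.

## 2. Minimal networks

Parallel arcs are allowed. Paths and walks in digraphs are directed unless stated otherwise. Every statement has a mirror image, obtained by reversing all arcs.

Let $Q$ be a walk in a network. An *entry* of $Q$ is an essential arc that has its head on $Q$, is not an arc of $Q$, and lies on no directed cycle. Order the entries by the first occurrence of their heads on $Q$, breaking ties arbitrarily. The following lemma is a variant of the count of "important vertices" in [4].

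**Lemma 4.** Let $e$ be an entry of $Q$ with witness $(s,t)$.

(a) Every path from $s$ to the tail of $e$ is disjoint from $Q$.

(b) The terminal $s$ does not reach the tail of any earlier entry.

In particular, distinct entries of $Q$ have distinct witness sources.

*Proof.* Let $v$ be the head of $e$. A $v$–$t$ path avoids $e$, so every $s$–$v$ walk uses $e$.

(a) Suppose the path meets $Q$ at $x$. If $Q$ has an $x$–$v$ subwalk, we obtain an $s$–$v$ walk avoiding $e$. Otherwise $Q$ has a $v$–$x$ subwalk, and $e$ lies on a cycle.

(b) Suppose $s$ has a path to the tail of an earlier entry $f$. Extend it along $f$ and $Q$ to $v$. This walk must use $e$, necessarily before $f$. Hence $v$ reaches the tail of $f$, and $f$ lies on a cycle. ∎

A *port* of a strong component $Z$ is a vertex of $Z$ that is a terminal or has a neighbour outside $Z$.

**Lemma 5.** In a minimal network, each strong component $Z$ has at most $q$ ports and cutwidth at most $7q$. At most $q$ arcs have exactly one end in $Z$.

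*Proof.* Apply Lemma 4 and its mirror image to a walk in $Z$ through all its vertices. The arcs entering $Z$ have distinct witness sources, all strictly upstream of $Z$. The arcs leaving $Z$ have distinct witness targets, all strictly downstream. So these arcs and the terminals in $Z$ together number at most $q$.

Every arc in $Z$ is needed to join some two ports. Thus a nontrivial $Z$ is an inclusion-minimal solution for a cycle of at most $q$ demands through its ports. Feldmann and Marx [7] proved that a minimal solution for $d$ demands has cutwidth at most $7d$. ∎

Contracting all strong components keeps every essential arc between two components essential, since paths in the contracted digraph lift to the original.

## 3. Surfaces

Let $D$ be a nonempty acyclic digraph without isolated vertices, embedded in a surface of genus at most $g$. The boundary circles of a thin neighbourhood of $D$ trace its *boundary walks*. Each arc has two *sides*, and each side lies on one boundary walk. If there are $b$ boundary walks, Euler's formula gives
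$$|V(D)|-|E(D)|+b\ge 2-g. \tag{1}$$
This does not require a connected graph or a cellular embedding.

An *angle* at $v$ lies between two cyclically consecutive arcs at $v$, so there are $\deg v$ angles at $v$. It is an *in-angle* if both arcs enter $v$, an *out-angle* if both leave $v$, and *mixed* otherwise.

Let $2m_v$ be the number of mixed angles at $v$. Then $m_v=0$ exactly at sources and sinks. Along a boundary walk $F$, in-angles and out-angles alternate. Let $k_F$ be the number of each kind. Acyclicity gives $k_F\ge1$.

The next lemma is the classical discrete Poincaré–Hopf count.

**Lemma 6.** If $D$ has $z$ sources and sinks in total, then
$$\sum_F(k_F-1)+\sum_{v:\,m_v\ge1}(m_v-1)\le z+g.$$

*Proof.* Counting angles gives $|E(D)|=\sum_Fk_F+\sum_vm_v$. The left side therefore equals $|E(D)|-b-|V(D)|+z$. Apply (1). ∎

If no arc enters a vertex set $L$, the arcs leaving $L$ form a *directed cut*.

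**Theorem 7.** In any network of genus at most $g$, a directed cut contains at most $5(q+g)$ essential arcs.

*Proof.* Contract the strong components. Delete the arcs lying on no path between terminals, and then delete isolated vertices. All essential arcs of the cut survive and remain essential. We may therefore work with a digraph $D$ as above, in which every source and sink is a terminal. Let $L$ be the initial side of the cut.

**The potential.** Let $S(e)\neq\emptyset$ be the set of terminals that reach the tail of $e$. For sets $X,Y$, put $\delta(X,Y)=0$ if $X\subseteq Y$, and $\delta(X,Y)=1$ otherwise. Put $d(X,Y)=\delta(X,Y)+\delta(Y,X)$.

If $A=A_1\cup\dots\cup A_k$, then for all $X,Y$,
$$d(X,A)+d(A,Y)\le d(X,A_1)+\sum_{i<k}d(A_i,A_{i+1})+d(A_k,Y). \tag{2}$$
To see this, note that
$$\delta(X,A)\le\delta(X,A_1),\qquad \delta(A,Y)\le\sum_{i<k}\delta(A_i,A_{i+1})+\delta(A_k,Y).$$
The second inequality holds because $A_1\subseteq\dots\subseteq A_k\subseteq Y$ implies $A\subseteq Y$. Adding these to the two inequalities for the reversed sequence gives (2).

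Call a boundary walk $F$ *regular* if $k_F=1$. It then consists of two directed paths, its *rails*, with the same start and the same end. A directed cut contains either one arc of each rail or no arc of $F$. Define the potential $\Phi$ of a directed cut as the sum of the following contributions.

- A regular walk whose rails meet the cut in $e$ and $f$ contributes $d(S(e),S(f))$.
- An irregular walk contributes the number of sides of cut arcs that lie on it.

**Upper bound on the potential.** Start with an empty initial side, where $\Phi=0$, and add the vertices of $L$ in topological order. When $v$ is added, its in-arcs leave the cut and its out-arcs join it. All its out-arcs have the same set $S(\cdot)=A$, which contains $S(e)$ for every in-arc $e$. Process the angles at $v$ one at a time.

- An in-angle between $e$ and $f$ decreases $\Phi$ by at least $d(S(e),S(f))$.
- An out-angle increases $\Phi$ by $0$ on a regular walk and by $2$ on an irregular walk.
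- A mixed angle with in-arc $e$ changes $\Phi$ by $d(X,A)-d(X,S(e))$ for some set $X$. On a regular walk, $X$ is the current set on the other rail. On an irregular walk the change is $0$, and we take $X=\emptyset$. The change is at most $1$, because $\delta(X,A)\le\delta(X,S(e))$.

Suppose $v$ is a nonterminal with $m_v=1$. Its in-arcs $e_1,\dots,e_k$ are consecutive, and $A=\bigcup_iS(e_i)$. By (2), its in-angles and its two mixed angles together do not increase $\Phi$.

A terminal with $m_v=1$ adds at most $2$ through its mixed angles, and there are at most $q-z$ such terminals. A vertex with $m_v\ge2$ adds at most $2m_v\le4(m_v-1)$ through its mixed angles. The out-angles of an irregular walk add at most $2k_F\le4(k_F-1)$. By Lemma 6, the cut defined by $L$ satisfies
$$\Phi\le2(q-z)+4(z+g)\le4(q+g).$$

Let $S'(e)$ be the set of terminals reachable from the head of $e$, and define $\Phi'$ from $S'$ in the same way. By symmetry, $\Phi'\le4(q+g)$.

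**Counting essential arcs.** Let $e$ be an essential cut arc with witness $(s,t)$, and let $f\ne e$ be another cut arc. A path through $f$ avoids $e$, so $s\notin S(f)$ or $t\notin S'(f)$. Hence
$$\delta(S(e),S(f))+\delta(S'(e),S'(f))\ge1.$$
So each side of $e$ accounts for its own unit of $\Phi+\Phi'$, unless both sides lie on the same regular walk. If $j$ cut arcs are of this exceptional kind, the cut has at most $4(q+g)+j$ essential arcs.

An exceptional arc lies on both rails, so its boundary walk traverses it once in each direction. Deleting it splits that boundary circle in two, where an isolated vertex counts as having one circle. Distinct exceptional arcs lie on distinct walks. Deleting them all therefore increases the left side of (1) by $2j$.

Every remaining component contains a terminal: a vertex in $L$ is reached from a source within $L$, and a vertex outside $L$ reaches a sink outside $L$. Each component contributes at most $2$ to the left side of (1). Thus $2-g+2j\le2q$, so $j\le q+g$. ∎

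*Proof of Theorem 1.* As in [7], list the strong components in topological order, each in a layout of cutwidth at most $7q$. Consider a cut of this layout inside, or just after, a component $Z$. It contains at most $7q$ arcs within $Z$ and at most $q$ arcs with exactly one end in $Z$. All its other arcs belong to the directed cut just before $Z$, so they number at most $5(q+g)$. ∎

## 4. Excluded minors

Let $H$ be a minimal network with no $K_h$ minor, where we may assume $h\ge5$. Fix nonnegative vertex weights with total $1$. A component is *heavy* if its weight exceeds $2/3$. A vertex set $X$ is *balanced* if $H-X$ has no heavy component.

It is standard that a graph with a balanced set of size at most $k$ for every weighting has treewidth at most $4k$. We will find a balanced set of size $63q+O_h(1)$.

### 4.1 The structure theorem

An *$a$-near-embedding* of a graph $G$ consists of a set $A$ of at most $a$ *apices*, a closed surface $\Sigma$ of genus at most $a$, and the following description of $G-A$.

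1. Some vertices, called *nodes*, are points of $\Sigma$. The edges are partitioned among subgraphs called *cells* and *vortices*. Each non-node vertex belongs to exactly one of these subgraphs.
2. Each cell has at most three nodes. The *skeleton* $G_0$ is the multigraph on the nodes with one edge for each cell and each pair of its nodes. It is embedded in $\Sigma$. The edges of a three-node cell bound a disc face, the *triangle* of that cell.
3. There are at most $a$ vortices, and they are vertex-disjoint. They have pairwise disjoint closed discs in $\Sigma$, which avoid the open triangles. The disc $\Delta$ of a vortex meets $G_0$ exactly in the nodes $u_1,\dots,u_\ell$ of the vortex, which lie on $\partial\Delta$ in this order.
4. Each vortex has a path decomposition into *bags* $B_1,\dots,B_\ell$ with $u_j\in B_j$ and $|B_j\cap B_{j+1}|\le a$.

The *border* of $B_j$ consists of $u_j$ and the vertices that $B_j$ shares with other bags. It has at most $2a+1$ vertices.

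We use the theorem of Robertson and Seymour [13, (3.1)] in the form of [3, Theorem 1]. Our cells are the small vortices and the embedded edges of [3].

**Local structure theorem.** There is $a=a(h)\ge2$ with the following property. Given a $K_h$-minor-free graph and a tangle of order greater than $a$, there is an $a$-near-embedding in which no cell or bag contains the large side of a separation of the tangle induced on $G-A$.

If $H$ has a balanced set of size at most $3a+3$, we are done. Otherwise every separation of order at most $3a+3$ has exactly one side of weight less than $1/3$, and these sides are the small sides of a tangle. Fix the corresponding near-embedding. A cell is cut off by $A$ and its nodes, and a bag by $A$ and its border. Hence **every cell and every bag has weight less than $1/3$**.

From now on, *bounded* means at most a fixed polynomial in $a$, and $\mathrm{poly}(a)$ denotes a bounded quantity. By Euler's formula,
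$$K_{3,m}\text{ does not embed in }\Sigma\text{ if }m>2a+2. \tag{3}$$

**Lemma 8.** Among any $m$ disjoint connected subgraphs of $H-A$, each containing a node, there are at least $m/\mathrm{poly}(a)$ of which no two meet a common bag.

*Proof.* Obtain $G_0^*$ from $G_0$ by adding a clique on every border. This graph is embedded in $\Sigma$ apart from at most $a$ vortices of width at most $2a$. By Joret and Wood [11], it excludes $K_t$ as a minor for some $t=O(a^2)$.

Each given subgraph meets $V(G_0^*)$ in a nonempty set that is connected in $G_0^*$. If the subgraph meets a bag, it meets the border of that bag, because it contains a node. So the graph recording which subgraphs share a bag is a minor of $G_0^*$. Graphs without a $K_t$ minor are $O(t^2)$-degenerate [12], so this graph can be coloured with boundedly many colours. Take a largest colour class. ∎

### 4.2 Directions in the near-embedding

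Split each apex into a source carrying its out-arcs and a sink carrying its in-arcs. Make these *apex copies* terminals. The resulting network $H'$ has at most $q+2a$ terminals. It is minimal: cut a witness path of an arc $e$ at the apices, and the ends of the piece containing $e$ form a new witness. By Lemma 5, each apex copy has degree at most $q+2a$.

Obtain $\hat H$ from $H'$ by adding the reverse of every arc that lies on a directed cycle. Put the new arc in the same cell or vortex as the old one. This changes neither reachability nor adjacency. Call the arcs between strong components *one-way*. They remain essential in $\hat H$, because each new arc can be replaced by a path within its strong component. In Sections 4.3 and 4.4, directions and witnesses refer to $\hat H$.

Let $H_0$ be the subdigraph of $\hat H$ formed by the nodes and the cells. Define a digraph $\Gamma$ on the nodes as follows. An edge $xy$ of $G_0$ carries the arc $x\to y$ if its cell contains an $x$–$y$ path. Then $\Gamma$ embeds in $\Sigma$. Walks between nodes in $H_0$ project to $\Gamma$, and walks in $\Gamma$ lift to $H_0$.

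An edge of $G_0$ is *one-way* if it carries exactly one arc, and *two-way* if it carries two. The arc on a one-way edge lies on no directed cycle of $\Gamma$. Otherwise its lift would lie within a strong component and could be reversed inside its cell.

### 4.3 A separator made of few directed paths

The next proof combines Thorup's layering [14], Baker's shifting [1] and the tree–cotree decomposition [5]. Theorem 7 bounds the cost of the shifting.

**Lemma 9.** There is a balanced set $Y\cup P$ such that $A\subseteq Y$, $|Y|\le3q+\mathrm{poly}(a)$, and $P$ is the union of the vertex sets of boundedly many directed paths of $\Gamma$.

*Proof.* We may assume that $H-A$ has a heavy component. It is not contained in a cell, so it contains a node or meets a vortex. Let $R$ consist of all vortex nodes, together with one node of the heavy component if it has one. Let $V_R$ be the union of the components of $H_0$ that meet $R$. Then $V_R$ and the vortices together form a union of components of $H-A$, including the heavy one.

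**Layers.** Let $L_0$ be the set of vertices reachable from $R$ in $H_0$. For odd $i$, let $L_i$ consist of the new vertices that reach an earlier layer in $H_0$. For even $i>0$, let it consist of the new vertices reachable from an earlier layer in $H_0$.

The layers partition $V_R$. Every arc between different layers goes from an odd layer to an adjacent even layer. Such an arc is therefore one-way, and a path in $H_0$ changes layer at most once.

Call a pair $(c,i)$ *marked* if $i\ge1$ and the cell $c$ contains an arc between $L_i$ and $L_{i+1}$. We bound the number of marked pairs.

Let $T_0$ be the set of vertices in $V_R$ that are terminals or neighbours of apex copies. Then $|T_0|\le(2a+1)(q+2a)$. Obtain $T_1$ from $T_0$ by replacing each non-node vertex with the nodes of its cell, so $|T_1|\le3|T_0|$. Let $\Gamma'$ be a minimal subgraph of $\Gamma[V_R]$ that preserves reachability among $T_1$.

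Take a marked pair $(c,i)$ and a corresponding arc $e$. Let $W$ be a witness path for $e$, with apex copies removed from its ends. Its maximal subpath in $H_0$ through $e$ lies in $L_i\cup L_{i+1}$, and so contains no vortex node. This subpath is therefore all of $W$, and its ends lie in $T_0$.

If an end of $W$ is a non-node vertex of $c$, charge the pair to that vertex. Each vertex is charged at most twice.

Otherwise $e$ lies between the first and last nodes of $W$, and both belong to $T_1$. They are joined by a path in $\Gamma'$, whose lift must use $e$. Hence $\Gamma'$ has an arc of the cell $c$ between $L_i$ and $L_{i+1}$. This arc determines $(c,i)$. It is essential in $(\Gamma',T_1)$ and lies in the directed cut from the odd layers to the even layers.

By Theorem 7, the number of marked pairs is at most
$$2|T_0|+5(3|T_0|+a)\le\Lambda q$$
for a bounded integer $\Lambda$. Choose a residue class of $i$ modulo $\Lambda$ with at most $q$ marked pairs. Let $Y_0$ consist of $A$ and the nodes of the cells in those pairs, so $|Y_0|\le3q+a$.

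We may assume that $H-Y_0$ has a heavy component. It avoids the chosen cells, and vortices attach to $H_0$ only in $L_0$. So it meets $H_0$ only within a *band* of at most $\Lambda+1$ consecutive layers.

**Root paths.** Searching each layer from the preceding ones gives a spanning forest of $H_0[V_R]$ with root set $R$. Each undirected path to a root meets each layer in a directed path.

Take $G_0[V_R]$, add the edges $u_ju_{j+1}$ of every vortex, and add a vertex $\rho$ adjacent to all of $R$. This graph $G_1$ has genus at most $3a$: draw a copy of $\rho$ in each vortex disc and one beside the extra root, and identify the copies using at most $a$ handles. Give $G_1$ the spanning tree rooted at $\rho$ in which each vertex of $R$ has parent $\rho$, and every other node has as parent its nearest node ancestor in the forest.

We recall why $G_1$ has a tree decomposition in which every part is a union of at most $6a+3$ root paths. Triangulate a minimum-genus embedding, allowing loops and parallel edges. Take a spanning tree of the dual that crosses no edge of the primal tree. At most $3a$ edges are left in neither tree. Assign to each face the root paths of its three corners and of the ends of all leftover edges. Consider a vertex $v$ that is not assigned to every face. It is assigned exactly to the faces incident with its subtree. A tour around that subtree crosses only edges of the dual tree, apart from the parent edge of $v$. So these faces are connected in the dual tree, as required.

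Delete $\rho$, and add the border of $B_j$ to every part that contained $u_j$. The edges $u_ju_{j+1}$ ensure that the parts containing a given vertex remain connected. A root path has at most one vortex node, so each part receives at most $6a+3$ borders. Finally, attach a leaf part for each bag and for each cell restricted to $V_R$. This is a tree decomposition of the union of $H_0[V_R]$ and the vortices.

Removing some part leaves only components of weight at most $1/2$ in this union. If it is an added leaf, use its neighbour instead. Every resulting component then either lies in the leaf, which has weight less than $1/3$, or avoids the leaf and has weight at most $1/2$.

Thus $A$, boundedly many borders, and the nodes of boundedly many root paths form a balanced set. Let $Y$ consist of $Y_0$ and these borders. Let $P$ consist of the nodes of these root paths that lie in the band. Then $Y\cup P$ is balanced, and $P$ is a union of at most $(6a+3)(\Lambda+1)$ directed paths of $\Gamma$. ∎

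### 4.4 Separating the past from the future

**Lemma 10.** Let each of $P^-$ and $P^+$ be the union of the vertex sets of at most $r$ directed paths of $\Gamma$, where $r$ is bounded. Suppose no vertex of $P^+$ reaches $P^-$. Then some set of at most $26q+\mathrm{poly}(a)$ vertices meets every undirected $P^-$–$P^+$ path in $H$.

*Proof.* We may assume both sets are nonempty. Let $U$ be the set of vertices on walks in $H_0$ from $P^-$ to $P^-$. Then $P^-\subseteq U$ and $U\cap P^+=\emptyset$. The set $U$ is *convex*: a walk in $H_0$ with both ends in $U$ stays in $U$.

Let $J$ be the subgraph of $G_0$ on the nodes in $U$ that consists of all one-way edges between them and a maximal forest of the two-way edges between them. Contracting this forest turns $J$ into an acyclic digraph. Each of its sources contains the first node of one of the paths forming $P^-$, and each sink contains a last node. So it has at most $r$ sources, at most $r$ sinks, and at most $r$ components.

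Let $N$ be a thin closed neighbourhood of $J$, made of a disc around each node and a band along each edge. It meets the other edges of $G_0$, and the vortex discs, only inside the discs around its nodes. Remove $N$ and the interiors of the vortex discs from $\Sigma$. Let $\Omega$ be the union of the remaining components that meet $P^+$. There are at most $r$ of them.

**Step 1: the frontier is simple.** A *corner* is a point of $\partial N\cap\overline\Omega$ on the boundary of a vortex disc. At a corner three disjoint connected regions meet: a component of $N$, a component of $\Omega$, and a vortex disc with $N$ removed. By (3), any one triple meets in at most $2a+2$ corners. So the number of corners is bounded.

Consider the circles of $\partial N$ that bound components of $\Sigma\setminus N$ meeting $P^+$. They cut $\Sigma$ into at most $2r$ pieces. Disjoint circles that cut a surface of genus at most $a$ into $k$ pieces number at most $k+a-1$. So there are at most $2r+a$ of these circles.

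Apply Lemma 6 to the contracted $J$, ignoring isolated vertices. Along these circles, the one-way edges change direction only boundedly often in total.

The frontier $\partial N\cap\overline\Omega$ consists of whole circles of this family and of intervals between corners. Remove from it a short *gap*, disjoint from $G_0$, at each corner, at each change of direction, and once on each whole circle. There are boundedly many gaps. What remains is a bounded family of disjoint simple curves, which we call *fences*. Fences avoid the vortex discs, and each runs along a directed walk of $\Gamma$ with all nodes in $U$.

**Step 2: the separator.** Call a cell *crossing* if it contains an undirected path between a node in $\Omega$ and a node outside $\Omega$. Form a set $X$ from:

- the apices;
- the sets $B_j\cap B_{j+1}$ for which exactly one of $u_j,u_{j+1}$ lies in $\Omega$;
- for each crossing cell, one node that is either its only node in $\Omega$ or its only node outside $\Omega$.

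The last choice is possible because a cell has at most three nodes. Each set in the second item corresponds to a corner between $u_j$ and $u_{j+1}$, so these sets have bounded total size.

An undirected $P^-$–$P^+$ path avoiding $A$ has two consecutive nodes of which exactly one is in $\Omega$. The subpath between them lies in a crossing cell or in a vortex. In both cases it meets $X$. It remains to show that there are at most $26q+\mathrm{poly}(a)$ crossing cells.

**Step 3: assigning cells to fences.** Ignore the boundedly many cells whose triangles contain a gap. Let $c$ be any other crossing cell. Its nodes are pairwise adjacent in $G_0$, so each lies in $U$ or in $\Omega$. For a node $x\in U$ of $c$, all skeleton edges of $c$ from $x$ to $\Omega$ cross the same fence $\gamma(c,x)$. If $c$ has a skeleton edge in $J$, that fence runs along it.

The cell contains an arc $e_c$ with exactly one end $v_c$ in $U$. By convexity, $e_c$ is one-way, and hence essential. From here on the argument is symmetric under reversing all arcs. It therefore suffices to show that $v_c$ is the head of $e_c$ for at most $13q+\mathrm{poly}(a)$ cells. Consider only such cells.

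Since $v_c\in U$, there is a walk within $c$ from a node $x'_c\in U$ through $v_c$ to a node $x_c\in U$. Assign $c$ to the fence $\gamma(c,x_c)$. There are two possibilities.

- If $x'_c=x_c$, or the edge $x'_cx_c$ of $c$ is two-way, then $v_c$ lies on a closed walk through $x_c$ within $c$.
- Otherwise that edge is one-way, so it belongs to $J$, and the fence runs along it.

Lift the walk of each fence $\gamma$ to $H_0$. Insert the closed walks from the first case, and use the walks through $v_c$ as the lifts in the second case. We obtain a walk $Q_\gamma$ in $H_0[U]$ that contains every node passed by $\gamma$, and also $v_c$ for every cell $c$ assigned to $\gamma$. The arcs $e_c$ of these cells are distinct entries of $Q_\gamma$.

Fix a witness source $s_c$ for each $e_c$. By Lemma 4, cells assigned to the same fence have distinct sources. Hence only boundedly many cells have an apex copy as their source. At most $q$ cells have one of their own non-node vertices as their source. Set both kinds aside.

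For each remaining cell, choose a path from $s_c$ to the tail of $e_c$. It avoids the apex copies, and its last node $y_c$ is a node of $c$. Convexity gives $y_c\notin U$, so the edge $y_cx_c$ of $c$ crosses the assigned fence.

If $s_c$ is a non-node vertex of some cell, let $o_c$ be the first node of this path. Otherwise let $o_c=s_c$. Let $W_c$ be the subpath from $o_c$ to $y_c$. Call $(s_c,o_c)$ the *origin* of $c$. There are at most $3q$ origins, and each has at most one cell per fence.

We show next that only boundedly many origins have five or more cells. The total is then at most $q+4\cdot3q+\mathrm{poly}(a)$, as required.

**Step 4: few origins use five fences.** There are boundedly many sets of five fences. Fix one, and suppose that $m$ origins have a cell on each of its fences. We prove that $m$ is bounded.

The orders of entries give five linear orders on these origins. By four applications of the Erdős–Szekeres theorem, there are at least $m^{1/16}$ origins on which every order equals the first or its reverse. Three of the orders then coincide. Let $\gamma_1,\gamma_2,\gamma_3$ be their fences.

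For each retained origin, with cells $c_1,c_2,c_3$ on these fences, call $W_{c_1}\cup W_{c_2}\cup W_{c_3}$ its *tripod*. Tripods are connected and contain nodes. They are pairwise disjoint: if two met, the source of the later origin would reach the tail of an entry of the earlier one, contradicting Lemma 4(b). By Lemma 8, we can retain $m^{1/16}/\mathrm{poly}(a)$ tripods, no two of which meet a common bag.

Draw each path $W_{c_i}$ as a curve $\sigma_i$ in $\Sigma$, as follows.

- Draw a passage through a cell between consecutive nodes along the corresponding skeleton edge.
- Draw a passage through a vortex from $u_j$ to $u_k$ along the boundary of its disc, through the nodes with indices between $j$ and $k$. The passage meets all the corresponding bags.
- If the common start is a non-node vertex of a vortex, fix a bag $B_j$ containing it and start all three curves at $u_j$.
- From $y_{c_i}$, continue along the edge $y_{c_i}x_{c_i}$ until reaching $\gamma_i$.

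The drawings of different tripods are disjoint, because the tripods share no vertex and no bag. For each tripod there are two cases.

*Case 1: no curve meets $\gamma_1\cup\gamma_2\cup\gamma_3$ before its end.* Then the drawing without its three endpoints is connected, avoids these fences, and attaches to all three.

*Case 2: some $\sigma_j$ meets these fences before its end.* Let the last such meeting be with $\gamma_i$. It occurs on a fully traversed skeleton edge, beside an end $u$ of that edge which lies on both $Q_{\gamma_i}$ and $W_{c_j}$. Lemma 4(a) gives $i\ne j$. Now $u$ and $v_{c_j}$ lie in $U$, while $y_{c_j}$ does not. By convexity, $W_{c_j}$ uses a vortex arc after $u$. So the rest of $\sigma_j$ joins $\gamma_i$ to $\gamma_j$, passes through a vortex node, and otherwise avoids the three fences.

Place a new vertex inside each vortex disc and join it to the nodes on that disc. Contract each of $\gamma_1,\gamma_2,\gamma_3$ to a vertex. In both cases the tripod yields a connected set that avoids these at most $a+3$ special vertices and is adjacent to three of them. The sets are pairwise disjoint. By (3), at most $2a+2$ of them are adjacent to any one triple. Hence $m$ is bounded. ∎

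### 4.5 Proof of Theorem 2

Take $Y$ and $P$ from Lemma 9. Let $Z_1,\dots,Z_p$ be the strong components of $H'$ in topological order. For $0\le i\le p$, put
$$P_i^-=P\cap(Z_1\cup\dots\cup Z_i),\qquad P_i^+=P\setminus P_i^-.$$
This splits each path forming $P$ into a prefix and a suffix, and no vertex of $P_i^+$ reaches $P_i^-$. Let $X_i$ be the separator from Lemma 10.

If some $Y\cup X_i$ is balanced, we have the required balanced set. Otherwise let $C_i$ be the heavy component of $H-Y-X_i$. It meets $P$, since $Y\cup P$ is balanced. It therefore meets exactly one of $P_i^-$ and $P_i^+$.

As $P_0^-=P_p^+=\emptyset$, there is an $i$ such that $C_{i-1}$ avoids $P_{i-1}^-$ and $C_i$ avoids $P_i^+$. Delete $Y$, $X_{i-1}$, $X_i$ and the at most $q+2a$ ports of $Z_i$.

A remaining heavy component lies in $C_{i-1}\cap C_i$ and meets $P$. So it meets $Z_i$, and since the ports were deleted, it is contained in $Z_i$. By Lemma 5, its treewidth is at most $7(q+2a)$. Deleting at most $7(q+2a)+1$ further vertices splits it into pieces of weight at most $1/2$.

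The resulting balanced set has size at most
$$3q+2\cdot26q+q+7q+\mathrm{poly}(a)=63q+\mathrm{poly}(a).$$
The weighting was arbitrary, so $H$ has treewidth at most $252q+\mathrm{poly}(a)$. ∎

## 5. Tightness and an application

**Proposition 11.** Let $q\ge2$. There are minimal networks with at most $q$ terminals, genus at most $g$, and treewidth $\Omega(\min\{q+g,q^2\})$. For $h\ge5$, there are $K_h$-minor-free ones with treewidth $\Omega(\min\{q+h^2,q^2\})$.

*Proof.* Direct the rows of a $k\times k$ grid rightwards and its columns downwards, and make the boundary vertices terminals. Each row and column is the unique path between its ends. This planar minimal network gives the bound $\Omega(q)$.

For the other terms we use Construction 1 of [4]. Let $F$ be a cubic expander on $k$ vertices, so $F$ has treewidth $\Omega(k)$. That construction gives vertex labellings $\alpha,\beta$ and an edge labelling $\lambda$, with disjoint ranges of size $O(\sqrt k)$, such that both of the following maps are injective:
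$$v\mapsto(\alpha(v),\beta(v)),\qquad (v,e)\mapsto(\alpha(v),\lambda(e))\quad(v\in e).$$

Take the labels as terminals and $V(F)\cup E(F)$ as nonterminals. Add the arcs $\alpha(v)\to v\to\beta(v)$, and the arcs $v\to e\to\lambda(e)$ for $v\in e$. By injectivity, every arc lies on a path that is the only one between its two terminal ends. So the network is minimal.

It contains a subdivision of $F$ and has $13k/2$ arcs. Thus it has genus $O(k)$, and it has no $K_h$ minor when $13k/2<\binom h2$. Take $k$ to be a small constant multiple of $\min\{g,q^2\}$ or of $\min\{h^2,q^2\}$. The better of the two constructions gives each claimed bound. ∎

Every minimal network has treewidth at most $7q^2$ [7]. So the maximum treewidth of a minimal network with $q$ terminals and genus at most $g$ is $\Theta(\min\{q+g,q^2\})$.

**Corollary 12.** Every digraph of genus $g$ with $q$ terminals has a minor with $O(q(q+g))$ vertices that keeps the terminals distinct and has the same reachability relation on them.

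*Proof.* Pass to a minimal subgraph preserving terminal reachability, and delete isolated nonterminals. Contract each strong component to one vertex per terminal, or to a single vertex if it has no terminal. Suppress all nonterminals with in-degree and out-degree one. These operations preserve terminal reachability.

Contracting the remaining strong components gives an acyclic minimal network $D$ with the same nonterminals, each of degree at least three. By Lemma 4 and its mirror image, a path in $D$ has at most $q$ other arcs entering it and at most $q$ leaving it. It therefore has at most $3q$ vertices.

For each $i<3q$, the vertices at which no path with more than $i$ vertices ends form the initial side of a directed cut. Every arc lies in one of these cuts. By Theorem 7, $D$ has at most $15q(q+g)$ arcs, which bounds the number of nonterminals. ∎

For planar digraphs this matches the $\Omega(q^2)$ lower bound of [9].
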